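\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\bbN}{\mathbb N}
\newcommand{\fc}{\mathfrak c}
\newcommand{\eps}{\varepsilon}
\newcommand{\rs}{\mathord{\upharpoonright}}
\newcommand{\bv}[1]{\|#1\|}
\DeclareMathOperator{\Fin}{Fin}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{claim}[lemma]{Claim}

\begin{document}

\title[Saturation of stable reduced products]{Saturation of stable reduced products over arbitrary ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

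\begin{abstract}
For every infinite cardinal $\kappa$ we characterize the ideals $\cI$ such that all reduced products modulo $\cI$ with stable theory, in a countable language, are $\kappa$-saturated. For an ideal on $\bbN$ containing the finite sets and $\kappa=2^{\aleph_0}$, the condition is that $\cP(\bbN)/\cI$ is $\aleph_1$-saturated. This replaces the layeredness assumption in a theorem of De Bondt, Farah and Vignati by a necessary and sufficient one, and gives a negative answer to their question whether any assumption can be avoided. We also settle their question whether a stable $\aleph_1$-saturated reduced product is $2^{\aleph_0}$-saturated. This is true when $\cP(\bbN)/\cI$ is atomless, and for arbitrary ideals it is equivalent to the Continuum Hypothesis.
\end{abstract}

\maketitle

The saturation of a reduced product $\prod_i M_i/\cI$ depends both on the ideal and on the theory. If nothing is assumed about the theory, the role of the ideal is fully understood. Shelah \cite{Sh72} proved that, for uncountable $\kappa$, all reduced products modulo an ideal $\cI$ on $I$ are $\kappa$-saturated if and only if $\cI$ is \emph{countably incomplete} (that is, $I$ is a union of countably many sets in $\cI$), the dual filter is $\kappa$-good, and the Boolean algebra $\cP(I)/\cI$ is $\kappa$-saturated. The ideal $\Fin$ of finite subsets of $\bbN$ meets these conditions for $\kappa=\aleph_1$ (\cite{JO}) and fails them for $\kappa=\aleph_2$.

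De Bondt, Farah and Vignati found that stability changes the picture. They proved that a reduced product with stable theory is $\fc$-saturated, where $\fc=2^{\aleph_0}$, if the ideal is $\Fin$ or more generally is layered in the sense of \cite{Fa} (\cite[Theorems 1 and 5.2]{DFV}). The same was known for ultrapowers (\cite[\S VI.5]{Sh90}, \cite[Theorem 5.6]{FHS}). They conjectured that layeredness is far from optimal, and asked two questions about ideals on $\bbN$ (\cite[Questions 8.2 and 8.3]{DFV}). Does the theorem hold for every $\cI\supseteq\Fin$? Is a reduced product that is stable and $\aleph_1$-saturated always $\fc$-saturated?

Our main result is the counterpart of Shelah's theorem for stable theories. It covers all ideals, all index sets and all cardinals. Languages are countable throughout, and a structure is called stable if its theory is.

To state the result, recall the Tarski ideals of $\cI$. We put $\cI^{(0)}=\cI$, and $\cI^{(n+1)}$ is the (possibly improper) ideal generated by the sets $X$ such that $\cP(X)/\cI^{(n)}$ is atomic or atomless. For countably incomplete $\cI$, let $\mu(\cI)$ be the least infinite cardinal which, for some $n$, is either
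\begin{itemize}
\item the cardinality of $\prod_i m_i/\cI^{(n)}$, for some positive integers $m_i$, or
\item the number of atoms of $\cP(X)/\cI^{(n)}$, for some $X\subseteq I$.
\end{itemize}
If $\cP(I)/\cI$ is atomless, this is just the least cardinality of $\cP(X)/\cI$ for $X\notin\cI$. If $\cI$ is maximal, it is the least size of an infinite ultraproduct of finite sets, as in \cite[\S VI.5]{Sh90}.

\begin{thm}\label{T.main}
Let $\cI$ be a proper ideal on a set $I$ and let $\kappa$ be an infinite cardinal. Every stable reduced product modulo $\cI$ is $\kappa$-saturated if and only if
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\cI$ is countably incomplete,
\item $\cP(I)/\cI$ is $\aleph_1$-saturated, and
\item $\kappa\le\mu(\cI)$.
\end{enumerate}
Moreover, \textup{(i)} and \textup{(ii)} imply $\mu(\cI)\ge\fc$, with equality if $I$ is countable.
\end{thm}

Layered ideals satisfy (i) and (ii), so this contains \cite[Theorem 5.2]{DFV}. On $\bbN$ we obtain a dichotomy.

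\begin{coro}\label{C.N}
For a proper ideal $\cI\supseteq\Fin$ on $\bbN$ the following are equivalent.
\begin{enumerate}
\item $\cP(\bbN)/\cI$ is $\aleph_1$-saturated.
\item Every stable reduced product modulo $\cI$ is $\fc$-saturated.
\item Every stable reduced power of a countable structure modulo $\cI$ is $\aleph_0$-saturated.
\end{enumerate}
\end{coro}

In particular the first question has a negative answer for the ideal of sets of asymptotic density zero, which is singled out in \cite{DFV}. Indeed, in its quotient the sets $2^m\bbN$ are nonzero and have no nonzero lower bound, so (1) fails.

The answer to the second question depends on whether the quotient has atoms.

\begin{thm}\label{T.second}
\begin{enumerate}
\item Suppose that $\cI$ is countably incomplete and $\cP(I)/\cI$ is atomless. Then every stable $\aleph_1$-saturated reduced product modulo $\cI$ is $\fc$-saturated.
\item If $\aleph_1\le\lambda\le\fc$, then for some ideal $\cI\supseteq\Fin$ on $\bbN$ a three-element structure has a stable reduced power that is $\lambda$-saturated and not $\lambda^+$-saturated.
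\end{enumerate}
\end{thm}

Thus a positive answer for all $\cI\supseteq\Fin$ is equivalent to the Continuum Hypothesis. Part (1) applies to all analytic ideals extending $\Fin$. It was observed in \cite{DFV} for ideals with the disjoint refinement property, which an ideal with atomless quotient need not have.

As in \cite{DFV} and \cite{FHS}, we realize a type by producing a large family of elements such that each formula of the type holds for almost all of them. The proof in \cite{DFV} relies on Palyutin's reduction of formulas to Boolean combinations of $h$-formulas (\cite{Pal}), which is not available when the quotient has atoms. For Theorem~\ref{T.main} we use the Feferman--Vaught theorem instead, and analyze formulas at individual ultrafilters. The basic tool, Lemma~\ref{L.rectangle}, is a local version of Palyutin's theorem that in the stable case instances of an $h$-formula are equal or disjoint. Its proof adapts the independence property argument of \cite[Theorem 2.10]{DFV}. At countably many ultrafilters we also use Shelah's pseudofinite indiscernible sequences.

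\section{Preliminaries}

\subsection{Notational conventions}
Throughout, $\cI$ is a proper ideal on $I$, $B=\cP(I)/\cI$, and $M=\prod_iM_i/\cI$. When no harm results we identify elements of $B$ and $M$ with representatives. Elements of $M$ can be defined piecewise on a finite partition of $I$. For a formula $\theta$ we write
\[
\bv{\theta(\bar a)}=\{i\mid M_i\models\theta(\bar a(i))\}\in B.
\]
By $M^+$ we denote the two-sorted structure consisting of $M$, $B$ and all the maps $\bar a\mapsto\bv{\theta(\bar a)}$. It is the reduced product of the corresponding expansions of $(M_i,\{0,1\})$.

Let $U$ be an ultrafilter on $I$ disjoint from $\cI$, and put $M_U=\prod_iM_i/U$. If $X\in U$ we say that $X$ \emph{contains} $U$, or is a \emph{neighbourhood} of $U$. We say that $\theta(\bar a)$ holds \emph{at $U$} if it holds in $M_U$.

\subsection{Points}
Suppose that an ultrafilter $U$ is disjoint from $\cI^{(n)}$. It is an \emph{isolated point of level $n$} if some $X\in U$ is an atom modulo $\cI^{(n)}$. It is a \emph{diffuse point of level $n$} if $\cP(X)/\cI^{(n)}$ is atomless for some $X\in U$. The \emph{kind} of a point records its level and whether it is isolated or diffuse. Let $\#_\tau X\in\bbN\cup\{\infty\}$ be the number of points of kind $\tau$ in $X$. The following properties come directly from the definitions.
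\begin{enumerate}[label=(P\arabic*)]
\item The ideals $\cI^{(n)}$ and the conditions $\#_\tau X\ge m$ are definable in $B$. Each isolated point is a subset of $B$ definable from a parameter. If $\tau$ is diffuse, then $\#_\tau X$ is $0$ or $\infty$.
\item A set containing a point of level $n$ contains infinitely many points of each kind of lower level. In a small enough neighbourhood of a point $U$ of level $n$, all points of level $\ge n$ have the kind of $U$, and if $U$ is isolated then it is the only one.
\end{enumerate}
For the first sentence of (P2), note that a Boolean algebra with finitely many atoms, or with no nonzero atomless element, is the product of an atomic and an atomless algebra.

\subsection{Known results}
The first fact combines Tarski's classification of the theories of Boolean algebras with the Feferman--Vaught theorem \cite{FV} for reduced products; see \cite[\S5.5 and \S6.3]{CK}.

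\begin{fact}\label{F.FV}
\begin{enumerate}
\item For every sentence $\sigma$ about Boolean algebras there are $n_0,m_0$ such that the truth of $\sigma$ in $\cP(X)/\cI$ depends only on the numbers $\min(m_0,\#_\tau X)$, for $\tau$ of level $\le n_0$.
\item For every formula $\varphi(\bar x)$ there are $n_0,m_0\ge1$ and a finite set $\Theta$ of mutually exclusive and exhaustive formulas such that the truth of $\varphi(\bar a)$ in $M$ depends only on the numbers $\min(m_0,\#_\tau\bv{\theta(\bar a)})$, for $\theta\in\Theta$ and $\tau$ of level $\le n_0$.
\end{enumerate}
\end{fact}

The second is the case $\kappa=\aleph_1$ of Shelah's theorem \cite{Sh72}, in which goodness is automatic; see also \cite{PR}.

\begin{fact}\label{F.count}
If $\cI$ is countably incomplete and $B$ is $\aleph_1$-saturated, then every reduced product modulo $\cI$ is $\aleph_1$-saturated. In particular, so is $M^+$.
\end{fact}

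The third is the standard description of types by Morley sequences (\cite[Chapter III]{Sh90}).

\begin{fact}\label{F.Morley}
Let $M$ be stable and $\aleph_1$-saturated, and let $p$ be a complete $1$-type over $M$. There are a countable $N\prec M$ and an $N$-indiscernible sequence of length $\omega_1$ in $M$ with the following property. In any infinite $N$-indiscernible sequence whose increasing tuples have the same types over $N$ as those of this sequence, each formula of $p$ holds for all but finitely many terms.
\end{fact}

We call any such sequence a Morley sequence of $p$ over $N$.

\subsection{The cardinal $\mu(\cI)$}
Suppose that $\cI$ is countably incomplete. Then $\prod_im_i/\cI$ is infinite for suitable $m_i$, so $\mu(\cI)$ exists, and it is at most $\fc$ if $I$ is countable.

\begin{lemma}\label{L.mu}
Let $\cI$ be countably incomplete and let $\mu=\mu(\cI)$.
\begin{enumerate}
\item If $\#_\tau X=\infty$, then $X$ has $\mu$ subsets whose pairwise symmetric differences contain points of kind $\tau$. If $\tau$ is isolated, then $X$ contains at least $\mu$ points of kind $\tau$.
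\item If $U$ is an isolated point and $\prod_im_i/U$ is infinite, then it has at least $\mu$ elements.
\item If $B$ is $\aleph_1$-saturated, then $\mu\ge\fc$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $n$ be the level of $\tau$. Isolated points of level $n$ correspond to atoms modulo $\cI^{(n)}$, and this settles the isolated case. In the diffuse case choose $Y\subseteq X$ with $\cP(Y)/\cI^{(n)}$ nontrivial and atomless. This algebra has the form $\prod_im_i/\cI^{(n)}$ with $m_i\in\{1,2\}$, so it has at least $\mu$ elements.

(2) Let $Y\in U$ be an atom modulo $\cI^{(n)}$, where $n$ is the level of $U$, and replace $m_i$ by $1$ outside $Y$. Then $\prod_im_i/U=\prod_im_i/\cI^{(n)}$.

(3) By saturation, a set with infinitely many atoms modulo $\cI^{(n)}$ splits into two such sets. Iterating gives a binary tree, and by saturation there is an atom below each branch. So there are at least $\fc$ atoms.

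Now suppose that $\prod_im_i/\cI^{(n)}$ is infinite, and let $X=\{i\mid m_i\ge2\}$. If $\cP(X)/\cI^{(n)}$ is infinite, then unions of members of an infinite disjoint family of positive sets give $\fc$ elements. Otherwise $\prod_im_i/\cI^{(n)}$ is a finite product of ultraproducts by countably incomplete ultrafilters. One of them is infinite, and therefore has at least $\fc$ elements (\cite[\S4.3]{CK}).
\end{proof}

\section{Local values and the rectangle lemma}\label{S.local}

Fix a formula $\varphi(x,y)$, where $y$ may be a tuple, and fix $\Theta,n_0,m_0$ as in Fact~\ref{F.FV}. In this section only points of level $\le n_0$ are considered, and `almost all' means `all but finitely many'.

The \emph{colour} of a pair $(a,b)$ at $U$ consists of the kind of $U$ and the formula $\theta\in\Theta$ that $(a,b)$ satisfies at $U$. Let $S$ be the finite monoid of functions from colours to $\{0,\dots,m_0\}$, with the pointwise order and with addition truncated at $m_0$. The sum of an infinite family in $S$ is its largest finite subsum. If $\eta\in S$ is idempotent, then $w+\eta=w$ if and only if $w\ge\eta$.

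Let $t(a,b;X)\in S$ count, up to $m_0$, the points of $X$ at which $(a,b)$ has each colour, and put $t(a,b)=t(a,b;I)$. Values of the form $t(a,b)$ are called \emph{attained}. By Fact~\ref{F.FV} there is $\Phi\colon S\to\{0,1\}$ such that
\[
M\models\varphi(a,b)\iff\Phi(t(a,b))=1.
\]
By (P2), $t(a,b;X)$ is the same for all small enough neighbourhoods $X$ of a point $U$. This \emph{local value} is denoted $t_U(a,b)$, and it depends only on the colour of $(a,b)$ at $U$. We have
\[
t(a,b;X)=\sum_{U\text{ in }X}t_U(a,b).
\]
Here $\le$ holds because each point contributes to its own colour, and $\ge$ holds because finitely many points have disjoint neighbourhoods.

\begin{lemma}\label{L.surgery}
Let $(a,b)$ be a pair and let $E$ be a finite set of points. For each $U\in E$ fix finitely many candidates for $a_U$ and for $b_U$. Then there are disjoint neighbourhoods $Y_U$ of the points $U\in E$ with the following property. For any choice of candidates, if $a'$ and $b'$ agree with $a_U$ and $b_U$ on each $Y_U$, and with $a$ and $b$ elsewhere, then
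\[
t(a',b')=\sum_{U\notin E}t_U(a,b)+\sum_{U\in E}t_U(a_U,b_U).
\]
\end{lemma}

\begin{proof}
The first sum equals its subsum over a finite set $W$ disjoint from $E$. Choose $Y_U$ containing no point of $W$, and so small that $t(a_U,b_U;Y_U)=t_U(a_U,b_U)$ for all candidates.
\end{proof}

Two points are \emph{similar} if they have the same kind and the same $2\times2$ arrays of colours of pairs $(a_i,b_j)$, $i,j<2$, can be realized at them. There are finitely many similarity classes. Each consists of the points of one kind at which a certain sentence holds. A point is \emph{common} if its class is infinite, so almost all points are common. Let $C$ be the submonoid of $S$ generated by all local values at common points.

\begin{lemma}\label{L.attained}
\begin{enumerate}
\item If $w$ is attained and $u\in C$, then $w+u$ is attained.
\item If $E$ is a finite set of common points, then $\sum_{U\notin E}t_U(a,b)$ is attained.
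\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume that $u$ is a local value at a common point. Write $w=t(a,b)=\sum_{U\in W}t_U(a,b)$ with $W$ finite. The value $u$ can also be realized at a point outside $W$. Apply Lemma~\ref{L.surgery} at that point.

(2) For $U\in E$, the pair $(a,b)$ has some colour at infinitely many points similar to $U$. Realize this colour at $U$ by a pair $(a_U,b_U)$. The sum in question absorbs $t_U(a_U,b_U)$, so Lemma~\ref{L.surgery} applies.
\end{proof}

For an idempotent $\eta\in S$ and $u,v\in C$, define
\[
u\equiv_\eta v\iff\Phi(w+u)=\Phi(w+v)\text{ for all attained }w\ge\eta.
\]
By Lemma~\ref{L.attained}(1) this is a congruence on $C$. If $u\in C$ and $u\le\eta$, then $u\equiv_\eta0$. The congruence becomes coarser as $\eta$ increases.

\begin{lemma}[Rectangle lemma]\label{L.rectangle}
Suppose that $M$ is stable, $\eta$ is idempotent, $U$ is common, and $u_{ij}=t_U(a_i,b_j)$ for $i,j<2$.
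\begin{enumerate}
\item If $u_{00}\equiv_\eta u_{01}\equiv_\eta0$, then $u_{10}\equiv_\eta u_{11}$.
\item If $u_{00}\equiv_\eta u_{10}\equiv_\eta0$, then $u_{01}\equiv_\eta u_{11}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By symmetry it suffices to prove (1). Let $w=t(a,b)\ge\eta$, and write $w=\sum_{V\in W}t_V(a,b)$ with $W$ finite. Given $m$, choose distinct points $U_k\notin W$, for $k<m$, similar to $U$. Choose $a_i^k,b_j^k$ with $t_{U_k}(a_i^k,b_j^k)=u_{ij}$.

We modify $a$ and $b$ near these points as in Lemma~\ref{L.surgery}. For $l<m$, let $a^{(l)}$ agree with $a_1^l$ near $U_l$ and with $a_0^k$ near the other $U_k$. For $T\subseteq m$, let $b^{(T)}$ agree with $b_1^k$ near $U_k$ if $k\in T$, and with $b_0^k$ if $k\notin T$. Then
\[
t(a^{(l)},b^{(T)})=w+u_{1j}+z,
\]
where $j=1$ exactly when $l\in T$, and $z$ is a sum of copies of $u_{00}$ and $u_{01}$. Since $z\equiv_\eta0$, the truth value of $\varphi(a^{(l)},b^{(T)})$ is $\Phi(w+u_{1j})$. As $m$ is arbitrary, $\Phi(w+u_{10})\ne\Phi(w+u_{11})$ would give $\varphi$ the independence property.
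\end{proof}

\section{Failure of saturation}

In this section we prove that the conditions in Theorem~\ref{T.main} are necessary, and we prove Theorem~\ref{T.second}(2). The idea is to unfold the quantifiers of $B$ into a tree. This preserves the relevant types and destroys the order property.

\begin{lemma}\label{L.tree}
Let $A$ be a structure whose relations are \textup{(a)} equivalence relations $E_0\supseteq E_1\supseteq\cdots$, \textup{(b)} unary predicates, and \textup{(c)} $E_0$-invariant relations. View each $E_0$-class as a structure with the relations \textup{(a)} and \textup{(b)}. Let $A^*$ be $A/E_0$ with the relations induced by \textup{(c)} and, for each sentence, a unary predicate for the classes that satisfy it. If $A^*$ is stable, then so is $A$.
\end{lemma}

\begin{proof}
We may assume that there are finitely many $E_j$, that the last one is equality, and that $A$ is $\aleph_0$-saturated. Say that tuples $\bar a$ and $\bar b$ match if they satisfy the same relations $E_j$, corresponding entries have the same type inside their $E_0$-classes, and the images of $\bar a$ and $\bar b$ have the same type in $A^*$.

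Matching has the back-and-forth property. Let $a$ be a new element. If its $E_0$-class does not meet $\bar a$, choose a class of the right type in $A^*$, and then an element of the right type inside it. Otherwise let $j$ be largest such that $a\mathrel{E_j}a_l$ for some $l$. The $E_j$-classes of $a_l$ and $b_l$ have equally many $E_{j+1}$-subclasses of the type of $a/E_{j+1}$, where all infinite numbers are identified. Equally many of these are occupied by $\bar a$ and by $\bar b$. So a subclass of this type is free on the side of $\bar b$, and we choose $b$ of the right type in it.

Therefore every formula is equivalent to a Boolean combination of formulas $x\mathrel{E_j}y$, formulas in one variable, and formulas of $A^*$. All of these are stable.
\end{proof}

\begin{proposition}\label{P.nec1}
If every stable reduced power of a countable structure modulo $\cI$ is $\aleph_0$-saturated, then $\cI$ is countably incomplete and $B$ is $\aleph_1$-saturated.
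\end{proposition}

\begin{proof}
Equip $\bbN$ with the unary predicates $[m,\infty)$. Its reduced power is stable. If $a$ satisfies all the predicates, then the sets $\{i\mid a(i)<m\}$ belong to $\cI$ and cover $I$.

Next, let $A$ be the set of pairs $(y,x)$ of finitely supported sequences in $2^{\bbN}$. Put $(y,x)\mathrel{E_j}(y',x')$ if $y=y'$ and $x\rs j=x'\rs j$. For finite binary sequences $s,t$, add a predicate $Z_{s,t}$ saying that $y$ does not extend $s$ or $x$ does not extend $t$. The reduced power $A^I/\cI$ is stable by Lemma~\ref{L.tree}.

An element $e=(y_i,x_i)_i$ of $A^I/\cI$ determines elements $Y_m(e)=\{i\mid y_i(m)=1\}$ and $X_m(e)=\{i\mid x_i(m)=1\}$ of $B$. The predicates $Z_{s,t}$ express that Boolean combinations of these elements vanish. As $e'$ ranges over the $E_j$-class of $e$, all $Y_m(e')$ and $X_0(e'),\dots,X_{j-1}(e')$ stay fixed, while $X_j(e')$ takes every value in $B$. Replacing each quantifier $\exists X_j$ by $\exists e'\mathrel{E_j}e$, we obtain for every formula $\sigma(X_0,\bar Y)$ about Boolean algebras a formula $\sigma^*$ such that
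\[
A^I/\cI\models\sigma^*(e)\iff B\models\sigma(X_0(e),\bar Y(e)).
\]

Let $q$ be a $1$-type in $B$ over parameters $Y_m$, $m\in\bbN$. By countable incompleteness we can choose representatives so that each $i$ lies in only finitely many $Y_m$. Hence there is $e$ with $Y_m(e)=Y_m$ for all $m$. Then $\{x\mathrel{E_0}e\}\cup\{\sigma^*(x)\mid\sigma\in q\}$ is a consistent type over $e$. If $e'$ realizes it, then $X_0(e')$ realizes $q$.
\end{proof}

For condition (iii) we attach such trees to the elements of a group. Let $G_i=\mathbb F_2^{k_i}$ with $k_i\ge0$, let $G=\prod_iG_i/\cI$, and put $\supp g=\bv{g\ne0}$. Let
\[
H_n=\{g\in G\mid\supp g\in\cI^{(n)}\}.
\]

\begin{lemma}\label{L.group}
The expansion of $(G,+)$ by the predicates $\{g\mid\cP(\supp g)/\cI\models\sigma\}$, for all sentences $\sigma$, is stable.
\end{lemma}

\begin{proof}
We have $H_{n+1}/H_n=A_n\oplus A_n'$, where the summands consist of the elements whose support is atomic, respectively atomless, modulo $\cI^{(n)}$. Let $W_n\subseteq A_n$ consist of $0$ and the elements whose support is an atom modulo $\cI^{(n)}$.

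If $g\notin H_{n+1}$, then $\supp g$ contains infinitely many points of both kinds of level $n$. If $g\in H_{n+1}$, then $\supp g$ contains a diffuse point of level $n$ exactly when the $A_n'$-component of $g$ is nonzero. It contains at most $m$ isolated points of level $n$ exactly when the $A_n$-component is a sum of $m$ elements of $W_n$. Choosing linear complements gives
\[
G\cong G/H_{n_0+1}\oplus\bigoplus_{n\le n_0}(A_n\oplus A_n').
\]
By Fact~\ref{F.FV}(1), each finite reduct of our structure is therefore interpretable in a finite disjoint union of pure vector spaces and structures $(A_n,+,W_n)$. It remains to see that the latter are stable.

The set $W_n$ is a union of linearly independent subspaces, one for each atom. Two nonzero elements of $W_n$ lie in the same subspace exactly when their sum is in $W_n$, so this description holds in all models of the theory. Let $A\prec\tilde A$ be such models, with $A$ countable and $|\tilde A|\le\aleph_1$. For each distinguished subspace $V$ of $\tilde A$ choose a complement $V'$ of $V\cap A$ in $V$. By elementarity the sum $A+\sum_VV'$ is direct, so $\tilde A=A\oplus\bigoplus_VV'\oplus V''$ for some $V''$.

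The orbit of an element under the automorphisms of $\tilde A$ over $A$ is determined by the following data: its $A$-component; whether its $V''$-component vanishes; the finite set of $V$ with $V\cap A\ne0$ at which its component is nonzero; and the dimensions of the finitely many other $V$ at which its component is nonzero. So there are countably many orbits, and the theory is $\omega$-stable.
\end{proof}

\begin{proposition}\label{P.nec2}
If $\cI$ is countably incomplete, then some stable reduced product modulo $\cI$ is not $\mu(\cI)^+$-saturated.
\end{proposition}

\begin{proof}
Fix $r$, and let $M_i$ be the set of $(g,s)\in G_i\times2^r$ such that $s=0$ whenever $g=0$. Equip it with the ternary relation $g+g'=g''$, with the relations $E_j$ of having the same $g$ and the same $s\rs j$, for $j\le r$, and with the predicates `$g=0$ or $s\ne t$', for $t\in2^r$.

Then $M/E_0=G$. The class over $g$ is $(\cP(\supp g)/\cI)^r$, with relations uniformly definable in $\cP(\supp g)/\cI$. So $M$ is stable by Lemmas~\ref{L.tree} and~\ref{L.group}. As in Proposition~\ref{P.nec1}, every sentence about $\cP(\supp g)/\cI$ with at most $r$ quantifiers can be expressed in $M$. Hence, for a given $n$ and large $r$, the structure $M$ interprets $G/H_n=\prod_iG_i/\cI^{(n)}$ and its subset $W_n$.

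If $\mu(\cI)=|\prod_im_i/\cI^{(n)}|$, take $k_i=\lfloor\log_2m_i\rfloor$. Then $|G_i|\le m_i\le|G_i|^2$, so $|G/H_n|=\mu(\cI)$. If $\mu(\cI)$ is the number of atoms of $\cP(X)/\cI^{(n)}$, take $k_i=1$ on $X$ and $k_i=0$ elsewhere. Then $|W_n|=\mu(\cI)$. In both cases $M$ interprets an infinite set of size $\mu(\cI)$, so it is not $\mu(\cI)^+$-saturated.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.second}(2)]
Fix almost disjoint infinite sets $X_\xi\subseteq\bbN$ and nonprincipal ultrafilters $U_\xi\ni X_\xi$, for $\xi<\lambda$. Let $\cI$ consist of the sets that belong to no $U_\xi$. Then $B$ is atomic and its atoms are exactly the $X_\xi$. Also, $\cP(X)/\cI$ has size $\fc$ whenever it is infinite.

Let $M$ be the reduced power of $\{0,1,2\}$ with the equivalence relation whose classes are $\{0\}$ and $\{1,2\}$. The classes of $M$ correspond to the elements $X\in B$, and the class of $X$ has size $|\cP(X)/\cI|$. So $M$ is an equivalence relation with one singleton class, exactly $\lambda$ classes of size $2^m$ for each $m\ge1$, and at least $\lambda$ further classes, all of size $\fc$. Its theory is stable and has quantifier elimination once the finite class sizes are named. Hence $M$ is $\lambda$-saturated. It is not $\lambda^+$-saturated, since exactly $\lambda$ elements lie in classes of size two.
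\end{proof}

\section{Reduced products with stable theory}\label{S.stable}

In this section $M$ is stable, $(c_n)_{n\ge0}$ is a sequence in $M$ that is indiscernible in $M^+$, and $d=c_0$. We give a criterion for a family of elements to have the same average type as this sequence.

A pair $\pi=(\theta,\tau)$, where $\theta(z,x)$ is a formula and $\tau$ is a kind, is \emph{sparse} if $\theta(c_0,c_1)$ holds at only finitely many points of kind $\tau$. Let $P_\pi(a)$ be the set of points of kind $\tau$ at which $\theta(d,a)$ holds. For sparse $\pi$ put $F_\pi=P_\pi(c_1)\cap P_\pi(c_2)$, and let $F$ be the union of all these sets. By (P1), $F$ is a countable set of isolated points.

\begin{lemma}\label{L.delta}
Let $\pi$ and $\pi'$ be sparse.
\begin{enumerate}
\item The sets $P_\pi(c_n)$, for $n\ge1$, have the same finite size and form a $\Delta$-system with root $F_\pi$.
\item For $U\in F$, the sequence $(c_n)_{n\ge1}$ is indiscernible over $d$ in $M_U$.
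\item $P_\pi(c_1)\cap F=F_\pi$, and $P_\pi(c_1)\cap P_{\pi'}(c_2)\subseteq F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $P_n=P_\pi(c_n)$. By (P1), the statements to which we apply indiscernibility are first-order in $M^+$.

(1) By indiscernibility the $P_n$ have the same size, and so do their pairwise intersections. Since $P_1$ is finite, $P_1\cap P_m=P_1\cap P_n$ for some $1<m<n$. Hence $P_l\cap P_m=P_l\cap P_n$ whenever $l<m<n$. This set is contained in $P_m\cap P_n$, and it has the same size, so all pairwise intersections coincide.

(2) Given a formula $\psi$ and an increasing tuple $\bar n$ of positive integers, let $Q(\bar n)$ be the set of $U\in F_\pi$ at which $\psi(d,c_{\bar n})$ holds. Since $F_\pi$ is finite, $Q(\bar n)=Q(\bar n')$ for some tuples with $\bar n$ entirely below $\bar n'$. By (1), $F_\pi$ is definable from $d$ and any two further terms. So by indiscernibility the equality holds for all such pairs of tuples, and $Q$ is constant.

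(3) The first assertion follows from (2). For the second, a point in the intersection belongs to the root of the sparse pair obtained by taking the disjunction of the two formulas.
\end{proof}

\begin{definition}
An infinite family $(a_\alpha)_{\alpha<\kappa}$ in $M$ \emph{imitates} $(c_n)$ if the following conditions hold.
\begin{enumerate}[label=(A\arabic*)]
\item For sparse $\pi$, the sets $P_\pi(a_\alpha)$ have the same size as $P_\pi(c_1)$ and form a $\Delta$-system with root $F_\pi$.
\item For each $U\in F$ there is a linear ordering of $\kappa$ such that $(c_n)_{n\ge1}$ followed by $(a_\alpha)$ is indiscernible over $d$ in $M_U$.
\item If $(\theta,\tau)$ is not sparse and $\alpha\ne\beta$, then $\theta(a_\alpha,a_\beta)\vee\theta(a_\beta,a_\alpha)$ holds at infinitely many points of kind $\tau$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{P.criterion}
Suppose that $(a_\alpha)$ imitates $(c_n)$. If $M\models\varphi(c_n,b)$ for infinitely many $n$, then $M\models\varphi(a_\alpha,b)$ for all but finitely many $\alpha$.
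\end{proposition}

\begin{proof}
Suppose that $\varphi(c_n,b)$ holds for $n\in J$ and $\varphi(a_\alpha,b)$ fails for $\alpha\in K$, where $J$ and $K$ are infinite and $0\notin J$. We use the notation and conventions of \S\ref{S.local}. Each finite similarity class is $F_\pi$ for a sparse pair given by a sentence, so every point that is not common lies in $F$.

For $a\in M$, let $\eps(a)$ be the sum of $t_U(a,b)$ over those $U$ whose colour for $(a,b)$ occurs at infinitely many points. This is an idempotent in $C$. For every finite set $E$ we have $\sum_{U\notin E}t_U(a,b)\ge\eps(a)$, and $t_U(a,b)\le\eps(a)$ for almost all $U$. Shrinking $J$ and $K$, we may assume that $\eps(c_n)=\eps$ for $n\in J$ and $\eps(a_\alpha)=\eps'$ for $\alpha\in K$.

\smallskip
\emph{Step 1: $\eps'\equiv_\eps0$ and $\eps\equiv_{\eps'}0$.}
Let $\eta$ be $\eps$ or $\eps'$. Write $x\sim_\eta x'$ at $U$ if some $y$ satisfies both $t_U(x,y)\le\eta$ and $t_U(x',y)\le\eta$. At points of kind $\tau$ this is expressed by a symmetric formula $\rho_{\eta,\tau}(x,x')$. By Lemma~\ref{L.rectangle}(2),
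\begin{equation}\label{E.sim}
\text{if $U$ is common and $x\sim_\eta x'$ at $U$, then }t_U(x,b)\equiv_\eta t_U(x',b).
\end{equation}

We claim that all pairs $(\neg\rho_{\eta,\tau},\tau)$ are sparse. For distinct $m,n\in J$, the tuple $b$ witnesses $c_m\sim_\eps c_n$ at almost all points. So the claim for $\eta=\eps$ follows by indiscernibility. For distinct $\alpha,\beta\in K$, the tuple $b$ witnesses $a_\alpha\sim_{\eps'}a_\beta$ at almost all points. So the claim for $\eta=\eps'$ follows from (A3).

Fix $n\in J$ and $\alpha\in K$. By the claim and (A1), we have $d\sim_\eta c_n$ and $d\sim_\eta a_\alpha$ at almost all points. By \eqref{E.sim},
\[
t_U(c_n,b)\equiv_\eta t_U(d,b)\equiv_\eta t_U(a_\alpha,b)\quad\text{for almost all }U.
\]
For $\eta=\eps$ the first term is congruent to $0$ for almost all $U$, and for $\eta=\eps'$ the last one is. Since $\eps$ and $\eps'$ are sums of local values that occur at infinitely many points, the assertion of Step 1 follows. We also see that $t_U(d,b)\equiv_\eps0$ for almost all $U$.

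\smallskip
\emph{Step 2: the contribution of the points outside a finite subset of $F$.}
Split each $\neg\rho_{\eps,\tau}(z,x)$ into finitely many mutually exclusive formulas $\psi(z,x)$, each of which decides all the formulas $\exists y\,(\theta(z,y)\wedge\theta'(x,y))$ for $\theta,\theta'\in\Theta$. This gives a finite set $\Pi$ of sparse pairs $(\psi,\tau)$. Let $F_0\subseteq F$ be the finite set consisting of the points that are not common and the points of $\bigcup_{\pi\in\Pi}F_\pi$. Shrinking $J$ and $K$ again, we may assume that at each $U\in F_0$ the colours of $(c_n,b)$ and of $(a_\alpha,b)$ do not depend on $n\in J$ and $\alpha\in K$.

Let $D$ be the finite set of $U\notin F_0$ with $t_U(d,b)\not\equiv_\eps0$, and put
\[
P(x)=\bigcup_{\pi\in\Pi}(P_\pi(x)\setminus F_\pi).
\]
By Lemma~\ref{L.delta}(1) and (A1) we can choose $c=c_n$ with $n\in J$, and $a=a_\alpha$ with $\alpha\in K$, such that $P(c)$ and $P(a)$ are disjoint from $F_0\cup D$. Put
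\[
u=\sum_{U\notin F_0}t_U(c,b),\qquad u'=\sum_{U\notin F_0}t_U(a,b).
\]
These belong to $C$, and we claim that $u\equiv_\eps u'$.

Outside $F_0\cup P(c)$ we have $d\sim_\eps c$, and similarly for $a$. So \eqref{E.sim} gives
\begin{align*}
u&\equiv_\eps\sum_{U\in D}t_U(d,b)+\sum_{U\in P(c)}t_U(c,b),\\
u'&\equiv_\eps\sum_{U\in D}t_U(d,b)+\sum_{U\in P(a)}t_U(a,b).
\end{align*}
By (A1) there is a bijection $U\mapsto U'$ from $P(c)$ onto $P(a)$ that maps $P_\pi(c)\setminus F_\pi$ onto $P_\pi(a)\setminus F_\pi$ for each $\pi\in\Pi$. By the choice of the formulas $\psi$, for $U\in P(c)$ there is $b'$ with
\[
t_{U'}(d,b')=t_U(d,b)\quad\text{and}\quad t_{U'}(a,b')=t_U(c,b).
\]
Since $U,U'\notin F_0\cup D$, both $t_{U'}(d,b')$ and $t_{U'}(d,b)$ are congruent to $0$. Lemma~\ref{L.rectangle}(1) now yields $t_{U'}(a,b)\equiv_\eps t_{U'}(a,b')=t_U(c,b)$. Summing over $U\in P(c)$ proves the claim.

\smallskip
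\emph{Step 3: the contribution of $F_0$.}
Put $f=\sum_{U\in F_0}t_U(c,b)$ and $f'=\sum_{U\in F_0}t_U(a,b)$. We claim that $\Phi(u'+f')=\Phi(u'+f)$. We exchange one summand at a time. So fix $U\in F_0$ and let $w=u'+\sum_{V\in F_0\setminus\{U\}}v_V$, where each $v_V$ is $t_V(c,b)$ or $t_V(a,b)$.

Let $\gamma$ and $\gamma'$ be the colours of $(c,b)$ and $(a,b)$ at $U$. In the indiscernible sequence given by (A2), infinitely many terms that have colour $\gamma$ with $b$ are followed by infinitely many that have colour $\gamma'$. Hence for all $l\le m$ there is $b_l$ such that the colour of $(c_k,b_l)$ at $U$ is $\gamma$ for $1\le k\le l$, and $\gamma'$ for $l<k\le m$. Apply Lemma~\ref{L.surgery} to $(a,b)$ and $F_0$, inserting $c_k$ and $b_l$ near $U$. We obtain $a^{(k)}$ and $b^{(l)}$ such that
\[
t(a^{(k)},b^{(l)})=\begin{cases}w+t_U(c,b)&\text{if }k\le l,\\ w+t_U(a,b)&\text{if }k>l.\end{cases}
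\]
Since $m$ is arbitrary and $\varphi$ does not have the order property, $\Phi$ agrees on these two values. The claim follows.

\smallskip
\emph{Conclusion.}
The value $u+f=t(c,b)$ is attained and is at least $\eps$. The value $u'+f$ is attained by Lemma~\ref{L.surgery} and is at least $\eps'$. The value $f+\eps$ is the sum of $t_U(c,b)$ over all but finitely many common points, so $f+\eps+\eps'$ is attained by Lemma~\ref{L.attained}. Using Steps 3, 1, 2 and 1 in turn, we get
\begin{align*}
\Phi(t(a,b))=\Phi(u'+f')&=\Phi(u'+f)=\Phi(u'+f+\eps+\eps')\\
&=\Phi(u+f+\eps+\eps')=\Phi(u+f)=\Phi(t(c,b)).
\end{align*}
This contradicts the choice of $J$ and $K$.
\end{proof}

\section{Proofs of saturation}

\subsection{Countably saturated quotients}
We keep the notation of \S\ref{S.stable}. Points may again have any level.

\begin{proposition}\label{P.exist}
If $\cI$ is countably incomplete and $B$ is $\aleph_1$-saturated, then some family of size $\mu=\mu(\cI)$ imitates $(c_n)$.
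\end{proposition}

\begin{proof}
We first make local choices, and then glue them using Fact~\ref{F.count}. Fix increasing sets $I_m\in\cI$ that cover $I$, and recall that $\mu\ge\fc$.

\smallskip
\emph{The points of $F$.}
Here we follow \cite[\S VI.5]{Sh90}. Let $U\in F$. Let $X_m$ be the set of $i\notin I_m$ such that $c_1(i),\dots,c_m(i)$ is indiscernible over $d(i)$ in $M_i$ for the first $m$ formulas of a fixed enumeration. These sets decrease and have empty intersection. They belong to $U$ by Lemma~\ref{L.delta}(2). Let $m_i$ be the largest $m$ with $i\in X_m$, or $1$ if there is none.

For $\sigma\in\prod_i\{1,\dots,m_i\}$ put $c_\sigma(i)=c_{\sigma(i)}(i)$. By \L o\'s's theorem these elements form a sequence in $M_U$ that is indiscernible over $d$ and begins with $c_1,c_2,\dots$. By Lemma~\ref{L.mu}(2) it has at least $\mu$ further terms. Choose $\mu$ of them and call them $a^U_\alpha$, for $\alpha<\mu$.

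\smallskip
\emph{The remaining requirements.}
Let $\cV=\bigcup_\pi P_\pi(c_1)\setminus F$ and $E^*=\bigcup_\pi(P_\pi(c_1)\cup P_\pi(c_2))$, where $\pi$ ranges over the sparse pairs. These are countable sets of isolated points. If $V\in\cV$ has kind $\tau$ and $\psi(d)$ holds at $V$, then $\psi(d)$ holds at infinitely many points of kind $\tau$. Otherwise $(\psi(z),\tau)$ would be sparse and $V$ would lie in its root.

List the pairs that are not sparse as $(\theta_j,\tau_j)$, each one infinitely often. There are pairwise disjoint elements $R_j$ and $Y_V$ of $B$, for all $j$ and all $V\in\cV$, which contain no point of $E^*$ and satisfy the following.
\begin{itemize}
\item $R_j\le\bv{\theta_j(c_1,c_2)}$, and $R_j$ contains infinitely many points of kind $\tau_j$.
\item $Y_V\le\bv{\psi(d)}$ whenever $\psi(d)$ holds at $V$, and $Y_V$ contains infinitely many points of the kind of $V$.
\end{itemize}
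Indeed, by (P1) these requirements form a countable type in $B$. Any finite part of it is satisfied by unions of small neighbourhoods of finitely many distinct points.

By Lemma~\ref{L.mu}(1), choose distinct points $V^\alpha$ in $Y_V$, for $\alpha<\mu$, of the same kind as $V$. The type of $d$ at $V^\alpha$ is its type at $V$. Choose also $A_{j,\alpha}\le R_j$, for $\alpha<\mu$, whose pairwise symmetric differences contain points of kind $\tau_j$.

\smallskip
\emph{Gluing.}
Fix $\alpha<\mu$ and consider the following conditions on $x$.
\begin{enumerate}[label=(\alph*)]
\item $x=a_\alpha^U$ at $U$, for each $U\in F$.
\item $x=c_1$ on $A_{j,\alpha}$ and $x=c_2$ on $R_j\setminus A_{j,\alpha}$, for each $j$.
\item $P_\pi(x)=F_\pi\cup\{V^\alpha\mid V\in P_\pi(c_1)\setminus F\}$, for each sparse $\pi$.
\end{enumerate}
By (P1), these are countably many formulas of $M^+$ with parameters. We check that any finitely many of them can be satisfied.

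Let $\Pi$ be the set of sparse pairs mentioned. Let $E$ consist of the points mentioned in (a), the points of $P_\pi(c_1)$ for $\pi\in\Pi$, and the points $V^\alpha$ for those $V\in\cV$ that occur among the latter. No $R_j$ contains a point of $E$. Choose small disjoint neighbourhoods of the points of $E$, disjoint from the mentioned sets $R_j$. Define $x$ as follows.
\begin{itemize}
\item On the mentioned $R_j$, follow (b).
\item Near $U\in E\cap F$, let $x=a_\alpha^U$.
\item Near $V\in E\cap\cV$, let $x=c_2$.
\item Near $V^\alpha\in E$, choose $x$ so that $(d,x)$ satisfies at $V^\alpha$ exactly those formulas from $\Pi$ that $(d,c_1)$ satisfies at $V$. This is possible because $d$ has the same type at both points.
\item Elsewhere, let $x=c_1$.
\end{itemize}

We verify (c) for $\pi=(\theta,\tau)\in\Pi$. There is no point of $P_\pi(x)$ in the mentioned $R_j$, because they avoid $E^*$. There is none in the last region, because $P_\pi(c_1)\subseteq E$. There is none in a small neighbourhood of $V\in E\cap\cV$, because $P_\pi(c_2)$ is finite and omits $V$ by Lemma~\ref{L.delta}(3).

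It remains to consider a small neighbourhood of $U\in E\cap F$ or of $V^\alpha$. On it $\theta(d,x)$ has a constant truth value, namely that of $\theta(d,c_1)$ at $U$, respectively at $V$. If this value is `false', the neighbourhood contains no point of $P_\pi(x)$. If it is `true', then sparseness and (P2) show that the level of $\tau$ is at least that of the centre of the neighbourhood. So, again by (P2), only the centre can belong to $P_\pi(x)$. It does so exactly when $U$, respectively $V$, belongs to $P_\pi(c_1)$. Together with Lemma~\ref{L.delta}(3) this proves (c).

By Fact~\ref{F.count}, some $a_\alpha\in M$ satisfies all of (a)--(c). The points $V^\alpha$ are distinct and lie outside $F$, so (c) gives (A1). Condition (a) gives (A2). If $\alpha\ne\beta$, then each $R_j$ contains a point of kind $\tau_j$ at which $(a_\alpha,a_\beta)$ equals $(c_1,c_2)$ or $(c_2,c_1)$. Since the $R_j$ are disjoint and each pair is listed infinitely often, (A3) follows.
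\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.main} and Corollary~\ref{C.N}]
Conditions (i)--(iii) are necessary by Propositions~\ref{P.nec1} and~\ref{P.nec2}. The last sentence of the theorem follows from Lemma~\ref{L.mu}(3) and the remark preceding that lemma.

Assume (i) and (ii), and let $M$ be stable. Let $p_0$ be a $1$-type over fewer than $\mu(\cI)$ parameters, and extend it to a complete type $p$ over $M$. By Fact~\ref{F.count}, $M^+$ is $\aleph_1$-saturated. By Fact~\ref{F.Morley} and Ramsey's theorem, $M$ therefore contains a Morley sequence $(c_n)$ of $p$, over a countable model, that is indiscernible in $M^+$.

Let $(a_\alpha)_{\alpha<\mu(\cI)}$ imitate $(c_n)$. By Proposition~\ref{P.criterion}, each formula of $p_0$ fails for only finitely many $a_\alpha$. Since $\mu(\cI)$ is uncountable and $|p_0|<\mu(\cI)$, some $a_\alpha$ realizes $p_0$.

In the corollary, (1) implies (2) by the theorem, (2) implies (3) trivially, and (3) implies (1) by Proposition~\ref{P.nec1}.
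\end{proof}

\subsection{Atomless quotients}
In Theorem~\ref{T.second}(1) only $M$ is assumed to be $\aleph_1$-saturated, so the gluing argument above is not available. Instead we use Palyutin's results \cite{Pal}, in the form given in \cite[Theorem 2.2, Lemmas 2.4 and 2.5, Theorem 2.10]{DFV}. They provide a class of \emph{$h$-formulas}, closed under $\wedge$ and $\exists$, with the following properties when $B$ is atomless.
\begin{itemize}
\item An $h$-formula $\psi(\bar a)$ holds in $M$ if and only if $\bv{\psi(\bar a)}=1$.
\item Every formula is equivalent in $M$ to a Boolean combination of $h$-formulas.
\item If $M$ is stable, then any two instances of an $h$-formula $\psi(x,\bar y)$ define equal or disjoint sets.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{T.second}(1)]
Let $p$ be a complete $1$-type over $M$, with Morley sequence $(c_\alpha)_{\alpha<\omega_1}$ in $M$. It suffices to find $a_f\in M$, for $f\in2^{\bbN}$, such that each formula of $p$ holds for all but finitely many $a_f$.

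For an $h$-formula $\psi(x,\bar y)$ with a nonempty instance, let $E_\psi(x,x')$ be the $h$-formula $\exists\bar y\,(\psi(x,\bar y)\wedge\psi(x',\bar y))$. It defines a partial equivalence relation whose classes are the nonempty instances of $\psi$. It is also locally transitive:
\[
\bv{E_\psi(x,x')}\cap\bv{E_\psi(x',x'')}\le\bv{E_\psi(x,x'')}.
\]
To see this, replace all three elements, outside the left-hand side, by an element of the domain of $E_\psi$.

By indiscernibility, $E_\psi$ either relates all the $c_\alpha$ or relates no two of them. List the relations of the first sort as $E_n$ and those of the second sort as $D_n$. As in \cite{DFV}, it is enough to arrange that
\begin{equation}\label{E.goal}
M\models E_n(a_f,c_0)\quad\text{and}\quad M\models\neg D_n(a_f,a_g)\quad\text{for all $n$ and all $f\ne g$.}
\end{equation}
Indeed, in the first case all $a_f$ agree with $p$ on every instance of $\psi$. In the second case no instance of $\psi$ is in $p$, and each instance holds for at most one $a_f$.

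Let $\cS_n$ be the set of nonzero $X\in B$ such that $X\le\bv{\neg D_n(c_\alpha,c_\beta)}$ for some $\alpha\ne\beta$. Call a downward closed subset of $B\setminus\{0\}$ \emph{separable} if it has a countable dense subset. Call $X\ne0$ separable if the set of nonzero elements below $X$ is separable. Let $L$ be the set of $n$ for which $\cS_n$ is separable. Let $\cD$ be the union of countable dense subsets of the $\cS_n$, for $n\in L$. Then $\cD$ is dense below each of its members.

We treat $n\notin L$ by a disjoint refinement argument in the spirit of \cite{BV}, and $n\in L$ by a fusion argument.

\begin{claim}\label{C.refine}
There are pairwise disjoint $R_n\in\cS_n$, for $n\notin L$, that are disjoint from every member of $\cD$.
\end{claim}

\begin{proof}
We choose the $R_n$ recursively. After each step we discard from every $\cS_m$, for $m\notin L$, the elements that meet the set just chosen, and we make sure that what remains is not separable.

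At step $n$ some $X\in\cS_n$ is disjoint from all members of $\cD$, since otherwise $\cD\cap\cS_n$ would be dense in $\cS_n$. If there is a separable nonzero element below $X$, take it as $R_n$. Removing a separable element cannot make any $\cS_m$ separable.

Otherwise, choose $X_m\in\cS_m$ below $X$ for each $m\notin L$ for which this is possible. These elements are not dense below $X$, so some nonzero $R_n\le X$ contains none of them. For such $m$ the nonseparable element $X_m\setminus R_n$ remains in $\cS_m$. The other $\cS_m$ are unchanged.
\end{proof}

\begin{claim}\label{C.split}
If $n\in L$ and $\Omega_0,\Omega_1\subseteq\omega_1$ are uncountable, then there are uncountable $\Omega_j'\subseteq\Omega_j$ and $X\in\cD$ such that $X\le\bv{\neg D_n(c_\alpha,c_\beta)}$ for all $\alpha\in\Omega_0'$ and $\beta\in\Omega_1'$.
\end{claim}

\begin{proof}
Let $H$ be a countable elementary submodel of a large fragment of the universe that contains all these objects, so that $\cD\subseteq H$. Choose distinct $\alpha_j\in\Omega_j\setminus H$, and choose $X\in\cD$ below $\bv{\neg D_n(c_{\alpha_0},c_{\alpha_1})}$.

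Suppose first that $X$ meets $\bv{D_n(c_{\alpha_j},c_\gamma)}$ for some $j$ and some $\gamma\in H\cap\omega_1$. Say $j=0$, and shrink $X$ within $\cD$ so that it lies below this value. Put
\begin{align*}
\Omega_0'&=\{\alpha\in\Omega_0\mid X\le\bv{D_n(c_\alpha,c_\gamma)}\},\\
\Omega_1'&=\{\beta\in\Omega_1\mid X\le\bv{\neg D_n(c_\beta,c_\gamma)}\}.
\end{align*}
By local transitivity these sets have the required relation to $X$, and $\alpha_j\in\Omega_j'$. They belong to $H$ while $\alpha_j\notin H$, so they are uncountable.

Otherwise, elementarity shows that for each $j$ and each $\delta<\omega_1$ there is $\alpha\in\Omega_j\setminus\delta$ with $X\le\bv{\neg D_n(c_\alpha,c_\gamma)}$ for all $\gamma<\delta$. Choose an increasing $\omega_1$-sequence of such ordinals, alternating between $\Omega_0$ and $\Omega_1$, with $\delta$ above the earlier choices each time.
\end{proof}

Apply Claim~\ref{C.split} finitely many times at each level of $2^{<\bbN}$. This gives uncountable sets $\Omega_s$, decreasing along branches, and elements $X_{n,s,t}\in\cD$, for distinct $s,t\in2^l$ and $n\in L$ with $n\le l$, such that
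\[
X_{n,s,t}\le\bv{\neg D_n(c_\alpha,c_\beta)}\quad\text{for all $\alpha\in\Omega_s$ and $\beta\in\Omega_t$.}
\]
For each $s$ let $e_s=c_\alpha$ for some $\alpha\in\Omega_s$. Fix representatives of all these elements. Choose increasing sets $I_m\in\cI$ that cover $I$ and are so large that the following hold in $M_i$ for all $i\notin I_m$ and $s,t\in2^m$.
\begin{itemize}
\item $E_n(e_s(i),c_0(i))$, for all $n\le m$.
\item $\neg D_n(e_s(i),e_t(i))$, whenever $l\le m$ and $X_{n,s\rs l,t\rs l}$ is defined and contains $i$.
\end{itemize}
Put $a_f'(i)=e_{f\rs m}(i)$ for $i\in I_{m+1}\setminus I_m$, and define $a_f'$ arbitrarily on $I_0$. Then $E_n(a_f',c_0)$ holds outside $I_n$. If $n\in L$, $l\ge n$ and $f\rs l\ne g\rs l$, then $\neg D_n(a_f',a_g')$ holds on $X_{n,f\rs l,g\rs l}\setminus I_l$.

For $n\notin L$, take $R_n$ from Claim~\ref{C.refine}, say $R_n\le\bv{\neg D_n(c_{\beta_n},c_{\gamma_n})}$. Since $B$ is atomless, there are disjoint nonzero $R_{n,m}\le R_n$, for $m\in\bbN$. Enumerate $\cD$, and enumerate all the $R_{n,m}$ in a single sequence. By removing a set in $\cI$ from each $R_{n,m}$, we can choose disjoint representatives with two properties. The $k$th one misses the first $k$ members of $\cD$. If the $k$th one is $R_{n,m}$, then $E_l(c_{\beta_n},c_0)$ and $E_l(c_{\gamma_n},c_0)$ hold everywhere on it for all $l\le k$.

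Let $a_f$ agree on $R_{n,m}$ with $c_{\beta_n}$ if $f(m)=0$ and with $c_{\gamma_n}$ if $f(m)=1$. Let it agree with $a_f'$ elsewhere. Each $E_l(a_f,c_0)$ fails only on a finite union of sets in $\cI$. The union of the $R_{n,m}$ meets each member of $\cD$ in a set belonging to $\cI$, so $M\models\neg D_n(a_f,a_g)$ for $n\in L$ and $f\ne g$. For $n\notin L$ the same is witnessed by any $R_{n,m}$ with $f(m)\ne g(m)$. This proves \eqref{E.goal}.
\end{proof}

\section{Concluding remarks}

\subsection{Analytic ideals}
Let $\cI\supseteq\Fin$ be a proper analytic ideal on $\bbN$. Its quotient is atomless, and by \cite[Corollary 3.2]{DFV} no unstable reduced product modulo $\cI$ is $\aleph_2$-saturated. Together with Theorem~\ref{T.second}(1) this gives the following. If the Continuum Hypothesis fails, then a reduced product modulo $\cI$ is $\fc$-saturated if and only if it is stable and $\aleph_1$-saturated. By Theorem~\ref{T.second}(2), this equivalence does not extend to all ideals.

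\subsection{Metric structures}
It is conjectured in \cite{DFV} that the results of that paper have analogues in continuous logic. We have not addressed this conjecture. The arguments of \S\ref{S.local} and \S\ref{S.stable} use the finiteness of the monoid $S$, and a metric version of Theorem~\ref{T.main} would seem to require an approximate form of Lemma~\ref{L.rectangle}.

\end{document}
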